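\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ivol}{\operatorname{Ivol}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Boundedness of extendable polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the self-intersection of a smooth non-uniruled nef divisor is bounded linearly by its Iitaka volume, unless the divisor is a section of a ruling. This extends Hartshorne's theorem on curves with high self-intersection to all dimensions. We then prove that a smooth non-uniruled variety of dimension at least two is extendable only in embeddings of bounded degree, and that the cones of large degree over it are not smoothable.
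\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties are defined over $\CC$.

The extendability problem asks when a smooth variety $Y\subset\PP^r$ is a hyperplane section of a variety other than a cone. It goes back to Castelnuovo and Scorza; see the survey \cite{Lop21}. For curves, the behaviour in large degree is described by a theorem of Hartshorne \cite{Har69}: a smooth curve of genus $g$ on a smooth projective surface with self-intersection greater than $4g+5$ is a section of a ruling. Pinkham \cite{Pin74} proved the corresponding non-smoothability theorem for cones over curves. We study the same problem in higher dimension: does large degree alone prevent $Y$ from being extendable?

The general criteria of Schlessinger, Fujita, Zak and L'vovsky are cohomological; see \cite{Sch73}, \cite{Fuj82} and \cite{Lop21}. They apply to sufficiently ample polarizations. A polarization of large degree need not be sufficiently ample, since it may stay small on a curve or on the fibers of a fibration. Bounds on the degree are known for special classes, notably K3 surfaces \cite{Pro05} and Enriques surfaces \cite{Pro07}, \cite{KLM11}. There are also results on pluricanonical and adjoint embeddings of surfaces \cite{KLM11}, on elliptic surfaces \cite{LMS09}, and on some Calabi--Yau threefolds \cite{BM24}. Cones over general K3 surfaces and over abelian varieties are treated in \cite{CS18}. We answer the question for every non-uniruled variety.

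\begin{defn}\label{def:ext}
Let $Y$ be a smooth projective variety and $N$ an ample line bundle on $Y$. Put $R(Y,N)=\bigoplus_{m\geq0}H^0(Y,mN)$.
\begin{itemize}
\item An \emph{extension} of $(Y,N)$ is a normal projective variety $X$ containing $Y$ as an ample Cartier divisor with normal bundle $N$.
\item The extension is \emph{trivial} if $X$ is the projective cone. This means that $R(X,Y)\cong R(Y,N)[\tau]$ as graded rings, where $\tau$ is the equation of $Y$, compatibly with restriction to $Y$.
\item If $Y$ is a divisor on a smooth projective variety $X$, we call $(X,Y)$ \emph{ruled} if, for some dense open subset $U\subset Y$, there is an open subset $U\times\PP^1\subset X$ which meets $Y$ in $U\times\{\infty\}$.
\end{itemize}
\end{defn}

The role of the genus is played by the Iitaka volume $\Ivol(K_Y)$, the birational invariant recalled in \eqref{eq:ivol}. It equals $\vol(K_Y)$ if $Y$ is of general type, and $1$ if $\kappa(Y)=0$.

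\begin{thm}\label{thm:A}
For every positive integer $d$ there is a number $c_d$ with the following property. Let $X$ be a smooth projective variety of dimension $d+1$. Let $Y\subset X$ be a smooth non-uniruled prime divisor whose normal bundle $N$ is nef and big. If $(X,Y)$ is not ruled, then
$$N^d\leq c_d\,\Ivol(K_Y).$$
If in addition $K_Y$ is nef, then $(K_Y+N)^d\leq c_d\,\Ivol(K_Y)$.
\end{thm}

In dimension at least two we can control the ruled case as well.

\begin{thm}\label{thm:B}
Let $Y$ be a smooth projective non-uniruled variety of dimension $d\geq2$. There is a number $C(Y)$ such that, for every ample line bundle $N$ with $N^d>C(Y)$, all extensions of $(Y,N)$ are trivial. If $K_Y$ is nef, one can take $C(Y)=c_d\,\Ivol(K_Y)$.
\end{thm}

Nothing is assumed about the singularities of the extension beyond normality. We obtain three applications.

\begin{cor}\label{cor:hyp}
Let $Y\subset\PP^r$ be a smooth non-uniruled variety of dimension at least two and degree greater than $C(Y)$. Then every variety $X\subset\PP^{r+1}$ having $Y$ as a scheme-theoretic hyperplane section is a cone over $Y$.
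\end{cor}

\begin{cor}\label{cor:cone}
Let $Y$ be as in Theorem \ref{thm:B} and let $N$ be ample with $N^d>C(Y)$. Then the vertex of the affine cone $\Spec R(Y,N)$ is not smoothable.
\end{cor}

\begin{cor}\label{cor:bdd}
Fix $d\geq2$ and $v>0$. The polarized smooth projective varieties $(Y,N)$ such that
\begin{itemize}
\item $\dim Y=d$ and $K_Y$ is nef,
\item $\Ivol(K_Y)\leq v$, and
\item $(Y,N)$ has a nontrivial extension, or the vertex of its affine cone is smoothable,
\end{itemize}
form a bounded family.
\end{cor}

The linear growth in Theorem \ref{thm:A} is optimal, and Theorem \ref{thm:B} fails for some uniruled varieties; see Remark \ref{rem:examples}. Our proof does not give an explicit value of $c_d$.

The two extreme cases of Theorem \ref{thm:A}, in which $K_X+Y$ is big or has Iitaka dimension zero, follow quickly from \cite{HMX14} and \cite{Bir21}. In the remaining cases we bound a volume on a Fano fibration, using log canonical thresholds on the fibers and positivity on the base. Thresholds on the fibers were used to bound volumes by C.~Jiang \cite{Jia18}, and Fano type fibrations over a bounded base are studied by Birkar \cite{Bir22}. The ruled case is reduced to an instability argument in the style of Reider \cite{Rei88}, close to the one behind Ballico's inequality $c_1^2\leq(c_2+1)^2$ for ample and spanned rank two bundles on surfaces. The link between extensions and deformations of negative weight is due to Pinkham \cite{Pin74}.

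\section{Preliminaries}

\subsection{Conventions}
Our terminology for pairs and the minimal model program is that of \cite{KM98}. A pair is canonical if all exceptional divisors over it have non-negative discrepancy. We do not distinguish line bundles from Cartier divisor classes.

For a smooth projective variety $Y$ with $\kappa=\kappa(Y)\geq0$, set
\begin{equation}\label{eq:ivol}
\Ivol(K_Y)=\limsup_{m\to\infty}\frac{h^0(Y,mK_Y)}{m^\kappa/\kappa!}.
\end{equation}
Set $\Ivol(K_Y)=0$ if $\kappa(Y)=-\infty$. On a point, the top self-intersection of a divisor is $1$.

\subsection{Divisors}
We often use the following fact. In a product of nef classes, replacing a factor $L$ by a nef class $L'$ with $L'-L$ pseudo-effective does not decrease the product.

\begin{lem}\label{lem:big}
Let $Y$ be a big $\QQ$-Cartier prime divisor on a normal projective variety. Then $Y\sim_\QQ A+E$, with $A$ ample, $E\geq0$ and $Y\not\subset\Supp E$.
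\end{lem}
\begin{proof}
Write $Y\sim_\QQ A+aY+E$ with $A$ ample, $E\geq0$ and $Y\not\subset\Supp E$. Then $a<1$. Move $aY$ to the left and divide by $1-a$.
\end{proof}

\begin{lem}\label{lem:bir}
Let $L$ be a $\QQ$-divisor on a smooth projective variety $Z$ of dimension $z$. If $|\lfloor L\rfloor|$ defines a birational map, then $K_Z+(z+1)L$ is pseudo-effective.
\end{lem}
\begin{proof}
Let $M$ be the free part of the linear system on a resolution $Z'$. By Kawamata--Viehweg vanishing, $h^0(K_{Z'}+jM)$ is a polynomial of degree $z$ for $j\geq1$. It is therefore nonzero for some $1\leq j\leq z+1$. Now push forward to $Z$.
\end{proof}

If $Y$ is smooth, projective and not uniruled, then $K_Y$ is pseudo-effective \cite{BDPP13}. For a prime divisor $E$ and an ample divisor $A$ on $Y$, put
$$\sigma_E=\lim_{\epsilon\to0^+}\inf\{\mult_EG\mid 0\leq G\sim_\QQ K_Y+\epsilon A\},\qquad \Sigma_Y=\sum_E\sigma_E E.$$
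By \cite[Chapter III, \S1]{Nak04}, this sum is finite, it is zero if $K_Y$ is nef, and
\begin{equation}\label{eq:rigid}
h^0(Y,B)=1\quad\text{for every divisor $B\geq0$ supported on $\Supp\Sigma_Y$.}
\end{equation}

\subsection{Pairs}

\begin{lem}\label{lem:adj}
Let $(V,S)$ be a canonical pair with $S$ reduced. Then $S$ is normal with canonical singularities, and the different on $S$ is zero.
\end{lem}
\begin{proof}
The pair is plt, so $S$ is normal. On a log resolution $q\colon W\to V$ we have $K_W+S_W=q^*(K_V+S)+E$, where $S_W$ is the strict transform and $E\geq0$ is exceptional. Hence
$$K_{S_W}=q^*(K_S+\mathrm{Diff})+E|_{S_W}.$$
Both $\mathrm{Diff}$ and $E|_{S_W}$ are effective. Pushing forward gives $\mathrm{Diff}=0$, and then $S$ is canonical.
\end{proof}

\begin{thm}[{\cite[Theorems 1.1 and 1.8]{Bir21}}]\label{thm:bab}
Fix positive integers $e$ and $r$.
\begin{enumerate}
\item Fano varieties of dimension $e$ with canonical singularities form a bounded family. In particular $(-K)^e$ is bounded, and a fixed multiple of $-K$ is very ample.
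\item There is $\eta>0$ as follows. Let $F$ be a projective variety of dimension $e$ with canonical singularities, and $A$ a very ample divisor with $A^e\leq r$. If $G\geq0$ is $\QQ$-Cartier and $A-G$ is ample, then $(F,\eta G)$ is klt.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{BZ16}; see \cite{HMX14} for $M=0$}]\label{thm:bz}
Let $(Z,B)$ be a projective lc pair with coefficients in a DCC set $\Lambda$. Let $M$ be nef with $qM$ Cartier, and assume that $K_Z+B+M$ is big. Then $|\lfloor m(K_Z+B+M)\rfloor|$ defines a birational map for some $m$ depending only on $\dim Z$, $\Lambda$ and $q$.
\end{thm}

\subsection{The canonical bundle formula}
Part (1) below is contained in \cite[Theorem 8.3.7]{Kol07}. Part (2) is a special case of \cite[Proposition 6.3]{Bir19}.

\begin{thm}\label{thm:cbf}
Let $f\colon V\to Z$ be a contraction of normal projective varieties with $\dim Z>0$. Let $\Theta\geq0$ be a $\QQ$-divisor with $K_V+\Theta\sim_\QQ f^*D$.
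\begin{enumerate}
\item If $Z$ is a curve and $(V,\Theta)$ is lc over its generic point, then $\deg(D-K_Z)\geq0$.
\item Suppose that $(V,\Theta)$ is lc, $\Theta$ is reduced, $V$ is klt and $-K_V$ is $f$-ample. Then $D\sim_\QQ K_Z+B_Z+M_Z$, where $(Z,B_Z+M_Z)$ is a generalized lc pair. The coefficients of $B_Z$ lie in a DCC set $\Lambda$, and $qM_{Z'}$ is nef and Cartier on every sufficiently high resolution $Z'$. Here $\Lambda$ and $q$ depend only on $\dim V$.
\end{enumerate}
\end{thm}

\section{Volumes on Fano fibrations}

This section contains the estimate behind Theorem \ref{thm:A}.

\begin{thm}\label{thm:vol}
For every $n$ there is a number $b_n$ with the following property. Suppose that
\begin{itemize}
\item $(V,S)$ is a projective canonical pair of dimension $n$, with $S$ a $\QQ$-Cartier prime divisor,
\item $f\colon V\to Z$ is a contraction with $z=\dim Z<n$, and $S$ is $f$-ample, and
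\item $K_V+S\sim_\QQ f^*D$ with $D$ ample.
\end{itemize}
Then $\vol(S+f^*D)\leq b_nD^z$.
\end{thm}

We begin with the fibers.

\begin{lem}\label{lem:fiber}
There are $v_n>0$ and a rational number $\eta\in(0,1)$, depending only on $n$, as follows. Let $(F,S_F)$ be a projective canonical pair of dimension $e$, where $1\leq e\leq n$, with $S_F$ reduced and ample and $K_F+S_F\sim_\QQ0$. Then $S_F^e\leq v_n$. Moreover, $(F,S_F+\eta G)$ is lc whenever $0\leq G\sim_\QQ bS_F$, $b\leq1$, and $G$ has no component in common with $S_F$.
\end{lem}
\begin{proof}
For $e=1$ we have $F=\PP^1$, and any $\eta\leq1/2$ works. Let $e\geq2$. Then $F$ is a canonical Fano variety, so $S_F^e$ is bounded and $A=-lK_F$ is very ample for a fixed $l\geq2$. The divisor $S_F$ is connected, so it is a variety with canonical singularities by Lemma \ref{lem:adj}.

Apply Theorem \ref{thm:bab}(2) to $(F,A)$ and to $(S_F,A|_{S_F})$. We get a uniform $\eta$ for which $(F,\eta G)$ and $(S_F,\eta G|_{S_F})$ are klt. The first condition gives the claim away from $S_F$. The second gives it near $S_F$, by inversion of adjunction \cite[Theorem 4.9]{Kol13}.
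\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
Lemma \ref{lem:fiber} applies to a general fiber of $f$. This settles the case $z=0$, so assume $z>0$.

Choose $k$ such that $H=kD$ is very ample. Let $C\subset Z$ be the intersection of $z-1$ general members of $|H|$. It is a smooth curve in the smooth locus of $Z$. By Bertini's theorem, the inverse images in $V$ of the successive intersections are normal varieties. Moreover $S$ restricts to a prime divisor $S_C$ on $V_C=f^{-1}(C)$. Adjunction gives
\begin{equation}\label{eq:rel}
K_{V_C/C}+S_C\sim_\QQ f^*\big((D-K_Z)|_C\big).
\end{equation}

\medskip
\textit{Step 1}. We claim that $-K_Z\cdot C\leq a\,D\cdot C$, with $a$ depending only on $n$.

Apply Theorem \ref{thm:cbf}(2) with $\Theta=S$, and take a high log resolution $Z'\to Z$. Let $B'$ be the strict transform of $B_Z$ plus the reduced exceptional divisor. Then $D'=K_{Z'}+B'+M_{Z'}$ is $\QQ$-linearly equivalent to the pullback of $D$ plus an effective exceptional divisor. By Theorem \ref{thm:bz} and Lemma \ref{lem:bir}, $K_{Z'}+aD'$ is pseudo-effective for a uniform $a$. Intersecting with the pullback of $H^{z-1}$ proves the claim.

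\medskip
\textit{Step 2}. Let $T$ be a $\QQ$-divisor on $C$ such that $S_C-f^*T\sim_\QQ G\geq0$. We claim that
\begin{equation}\label{eq:slope}
\deg T\leq\eta^{-1}(1+a)\,D\cdot C.
\end{equation}

Write $G=bS_C+G'$ with $S_C\not\subset\Supp G'$. On a general fiber, $G'\sim_\QQ(1-b)S_C$, so $0\leq b\leq1$. Hence
$$\Theta:=(1-\eta)S_C+\eta G\leq S_C+\eta G'.$$
By Lemma \ref{lem:fiber}, $(V_C,\Theta)$ is lc over the generic point of $C$. By \eqref{eq:rel},
$$K_{V_C/C}+\Theta\sim_\QQ f^*\big((D-K_Z)|_C-\eta T\big).$$
Theorem \ref{thm:cbf}(1) gives $\eta\deg T\leq(D-K_Z)\cdot C$. Now use Step 1.

\medskip
\textit{Step 3}. We count the sections of multiples of $L=S+f^*D$.

Put $\lambda=1+\eta^{-1}(1+a)$. Let $m$ be sufficiently divisible, and fix a general fiber $F$ of $V_C\to C$. Filter sections by their order of vanishing along the inverse images of the successive hyperplane sections. This gives
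$$h^0(V,mL)\leq\sum_{j_1,\dots,j_{z-1}\geq0}h^0\big(V_C,\,mL-(j_1+\dots+j_{z-1})f^*H\big).$$
Filter each space on the right by the order $j_z$ of vanishing along $F$. Every graded piece embeds in $H^0(F,mL|_F)$. By \eqref{eq:slope}, the piece is zero unless
$$(j_1+\dots+j_{z-1})H^z+j_z\leq m\lambda\,D\cdot C.$$
Since $H^z=k^zD^z$ and $D\cdot C=k^{z-1}D^z$, the number of such tuples is asymptotic to
$$\frac{(m\lambda\,D\cdot C)^z}{z!\,(H^z)^{z-1}}=\frac{m^z\lambda^zD^z}{z!}.$$
Therefore $\vol(L)\leq\binom nz\lambda^zv_nD^z$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $n=d+1$. The divisor $Y$ is nef, and it is big because $Y^n=N^d>0$.

\medskip
\textit{Step 1}. We show that $(X,Y)$ has a good minimal model.

Write $Y\sim_\QQ A+E$ as in Lemma \ref{lem:big}, with $A$ effective and general. For small $\epsilon>0$, the divisor $\Delta=(1-\epsilon)Y+\epsilon(A+E)$ is a big klt boundary with $\Delta\sim_\QQ Y$. By \cite{BCHM10}, a $(K_X+Y)$-MMP with scaling ends with a good minimal model or a Mori fiber space $(X',Y')$. The contracted divisors are uniruled \cite{Kaw91}, so $Y$ is not contracted.

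Every divisor over $X$ other than $Y$ has non-negative discrepancy for $(X,Y)$. Hence $(X',Y')$ is canonical. By Lemma \ref{lem:adj}, $Y'$ is canonical and $K_{Y'}=(K_{X'}+Y')|_{Y'}$.

Suppose that $X'\to T$ is a Mori fiber space. The big divisor $Y'$ dominates $T$, and $-K_{Y'}$ is ample over $T$. Since $Y'$ is not uniruled, $Y'\to T$ is generically finite. So the general fiber of $X'\to T$ is a curve $\ell\cong\PP^1$. From $(K_{X'}+Y')\cdot\ell<0$ we get $Y'\cdot\ell=1$. The map $X'\dashrightarrow X$ is an open immersion outside a subset of codimension at least two, and this subset does not dominate $T$. Thus $(X,Y)$ is ruled, contrary to our assumption.

\medskip
\textit{Step 2}. We pass to a model on which the boundary is relatively ample.

Let $X'\to Z$ be the contraction defined by $K_{X'}+Y'$, and let $\Delta'$ be the transform of $\Delta$. For small $\epsilon'>0$ the pair $(X',\Delta'+\epsilon'Y')$ is klt. Its log canonical divisor is $\QQ$-linearly equivalent to $\epsilon'Y'$ over $Z$. By \cite{BCHM10}, $Y'$ has an ample model $f\colon V\to Z$ over $Z$. By Lemma \ref{lem:big}, the birational contraction $X'\dashrightarrow V$ does not contract $Y'$.

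Let $S\subset V$ be the image of $Y'$. Then $S$ is $f$-ample, and $K_V+S\sim_\QQ f^*D$ with $D$ ample. The pair $(V,S)$ is crepant to $(X',Y')$, so it is canonical. By Lemma \ref{lem:adj}, $S$ has canonical singularities and $K_S\sim_\QQ f^*D|_S$. In particular $h^0(mK_Y)=h^0(mK_S)$ for divisible $m$.

Take a common log resolution $p\colon W\to X$, $q\colon W\to V$, and set
$$H=p^*Y,\qquad P=q^*f^*D.$$
These divisors are nef, and $q_*H=S$. In the next two steps we prove
\begin{equation}\label{eq:goal}
(P+H)^d\cdot H\leq c_d\,\Ivol(K_Y).
\end{equation}

\medskip
\textit{Step 3}. Suppose that $z=\dim Z<n$.

Then $S\to Z$ is surjective. Hence $\kappa(Y)=z$ and $\Ivol(K_Y)\geq D^z$. By Theorem \ref{thm:vol},
$$(P+H)^d\cdot H\leq\vol(P+H)\leq\vol(f^*D+S)\leq b_n\Ivol(K_Y).$$

\medskip
\textit{Step 4}. Suppose that $\dim Z=n$.

Then $K_X+Y$ is big. By Theorem \ref{thm:bz} and Lemma \ref{lem:bir}, $K_X+a(K_X+Y)$ is pseudo-effective for some $a$ depending only on $n$. Pushing forward to $V$, we see that $(a+1)f^*D-S$ is pseudo-effective. The negativity lemma gives $H\leq q^*S$, so $(a+1)P-H$ is pseudo-effective. Therefore
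$$0<(P+H)^d\cdot H\leq(a+2)^dP^d\cdot H=(a+2)^dK_S^d.$$
Thus $Y$ is of general type and $K_S^d=\Ivol(K_Y)$. This completes the proof of \eqref{eq:goal}.

\medskip
\textit{Step 5}. We deduce the two inequalities.

The first follows from \eqref{eq:goal}, because $N^d=H^n$. Now let $K_Y$ be nef, and let $Y_W\subset W$ be the strict transform of $Y$. The birational varieties $Y$ and $S$ both have canonical singularities and nef canonical divisor. By the negativity lemma, $K_Y$ and $K_S$ have the same pullback to $Y_W$. Since $Y_W\leq H$,
$$(K_Y+N)^d=(P+H)^d\cdot Y_W\leq(P+H)^d\cdot H.\qedhere$$
\end{proof}

\section{Ruled extensions}

Let $Y$ be smooth, projective and non-uniruled, of dimension $d\geq2$. An extension $\bar X$ of $(Y,N)$ is smooth along $Y$. We fix a resolution $X\to\bar X$ which is an isomorphism near $Y$.

\begin{thm}\label{thm:ruled}
There is a number $C'(Y)$, equal to zero if $K_Y$ is nef, such that if $(X,Y)$ is ruled and $N^d>C'(Y)$, then $\bar X$ is trivial.
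\end{thm}

Assume that $(X,Y)$ is ruled. The ruling gives a rational retraction $\rho\colon X\dashrightarrow Y$. Put $K=\CC(Y)$. Then $\CC(X)=K(z)$, with $Y$ at $z=\infty$. The elements of $H^0(X,mY)$ are polynomials in $K[z]$ of degree at most $m$.

Near a point of $Y$, let $u$ be an equation of $Y$, and let $v$ generate the saturated rank one subsheaf $\ker d\rho\subset T_X$. The functions $v(u)|_Y$ are nonzero. They define an effective divisor $T$ on $Y$, the tangency divisor of the ruling. We first show that there are only finitely many possibilities for it.

\begin{lem}\label{lem:tang}
We have $T\leq\Sigma_Y$.
\end{lem}
\begin{proof}
Work near a general point of a prime divisor $E\subset Y$. Let $\alpha$ be the contraction of a local volume form of $X$ with $v$. This $d$-form has no zeros in codimension one. Its pullback to $Y$ is $v(u)|_Y$ times a local volume form.

Fix an effective ample divisor $A$ on $Y$ and a local equation $h$ of $\rho^*A$. Note that $h|_Y\neq0$. Regard a section $s$ of $mK_Y+jA$ as a rational $m$-canonical form. Then $\rho^*s=g\alpha^{\otimes m}$ for a rational function $g$. Since $\rho$ is defined in codimension one, $h^jg$ is regular. Restricting to $Y$, we find that $s$ vanishes along $E$ to order at least
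$$m\mult_ET-j\operatorname{ord}_E(h|_Y).$$
Divide by $m$ and let $j/m$ tend to zero.
\end{proof}

For a prime divisor $E\subset Y$, put $k_E=0$ if $\rho$ is defined at the generic point of $E$, and $k_E=\mult_ET+1$ otherwise. Let
$$\Gamma=\sum_Ek_EE.$$
Let $(y,u)$ be regular parameters of the two-dimensional local ring $\Oo_{X,E}$, and put $u'=u/y^{k_E}$. We write $\Oo'_E$ for the localization of $\Oo_{X,E}[u']$ at $(y,u')$. It is a regular local ring with $\Oo'_E/(u')=\Oo_{Y,E}$. Let $t\in K$ be a uniformizer of $\Oo_{Y,E}$.

\begin{lem}\label{lem:local}
We have $\Gamma\leq2\Sigma_Y$. For every prime divisor $E\subset Y$:
\begin{enumerate}
\item $\rho^*\Oo_{Y,E}\subset\Oo'_E$;
\item there is an affine coordinate $z_E\in K^*z+K$ such that $uz_E/t^{k_E}$ is a unit of $\Oo'_E$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $c=\mult_ET$ and $k=k_E$.

We use the following observation. Let $\Oo\subset\Oo_{X,Y}$ be one of the local rings $\Oo_{X,E}$ and $\Oo'_E$, and let $w$ be the equation of $Y$ in it. Suppose that a multiple $\partial$ of $v$ is a derivation of $\Oo$ with $\partial w=1$. By Taylor's formula, every $h\in\Oo_{Y,E}$ has a unique lift to the $w$-adic completion of $\Oo$ which is killed by $\partial$. The same uniqueness holds in the completion of $\Oo_{X,Y}$, so this lift is $\rho^*h$. By faithful flatness of completion, $\rho^*h\in\Oo$.

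If $c=0$, the observation applies to $\Oo_{X,E}$ and gives $k=0$. Hence $k\leq2c$ in all cases, and $\Gamma\leq2\Sigma_Y$ by Lemma \ref{lem:tang}.

(1) This is clear if $k=0$. Otherwise $k=c+1$, and $v(u)=\varepsilon y^c+ug$ with $\varepsilon$ a unit and $g$ regular. Then
$$(yv)(u')=\varepsilon+yu'g-k\,v(y)u'$$
is a unit of $\Oo'_E$. So the observation applies to $\Oo'_E$.

(2) By (1), the $u'$-adic completion of $\Oo'_E$ is $\Oo_{Y,E}[[u']]$, and $(t,u')$ are regular parameters. Every height one prime of $\Oo'_E$ other than $(t)$ defines a place of $K(z)$ over $K$.

Subtract from $z\in K((u'))$ its constant term, and multiply by a power of $t$. We obtain a coordinate $z_E$ such that $h=u'z_E$ lies in $\Oo'_E$, is not divisible by $t$, and has no linear term in $u'$. Suppose that $h$ is not a unit. Its divisor is then the single place $z_E=0$, with multiplicity one. So $\Oo'_E/(h)$ is a local subring of $K$ dominating $\Oo_{Y,E}$, and hence equals $\Oo_{Y,E}$. Thus $\Oo'_E/(h,t)$ has length one. But $h$ is divisible by $u'^2$ modulo $t$, a contradiction. So $h$ is a unit.

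This proves (2) if $k=0$. If $k>0$, the prime $(y)$ of $\Oo'_E$ is exceptional over $X$. Every place of $K(z)$ over $K$ is a divisor on $U\times\PP^1\subset X$. Therefore $(y)=(t)$, and (2) follows.
\end{proof}

Let $f\in H^0(X,mY)$. Then $u^mf\in\Oo'_E\subset\Oo_{Y,E}[[1/z_E]]$. By Lemma \ref{lem:local}(2),
\begin{equation}\label{eq:poly}
t^{mk_E}f=a_mz_E^m+\dots+a_0\quad\text{with all }a_i\in\Oo_{Y,E}.
\end{equation}
Here $a_m$ is the restriction $f|_Y\in H^0(Y,mN)$, written in a local trivialization which does not depend on $f$.

\begin{lem}\label{lem:bundle}
The lattices $\Oo_{Y,E}\oplus\Oo_{Y,E}\,z_E\subset K\oplus Kz$ are the codimension one stalks of a vector bundle $\Vv$ on $Y$. There is an exact sequence
\begin{equation}\label{eq:ext}
0\to\Oo_Y\to\Vv\to\Oo_Y(N-\Gamma)\to0.
\end{equation}
\end{lem}
\begin{proof}
Define the sections of $\Vv$ on an open set to be the intersection of the lattices of the divisors meeting it. Taking polar parts along $Y$ gives a map $\Vv\to\Oo_Y(N-\Gamma)$ with kernel $\Oo_Y$. By Lemma \ref{lem:local}(2), $z_E$ maps to a generator at $E$.

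Let $f\in H^0(X,mY)$ have $f|_Y\neq0$, and let $Y_f\subset Y$ be the open set where it does not vanish. Let $b_f\in\mathbb{A}^1(K)$ be the barycenter of the roots of the polynomial $f$. If $E$ meets $Y_f$, then $z_E(b_f)=-a_{m-1}/(ma_m)$ lies in $\Oo_{Y,E}$, by \eqref{eq:poly}. So the affine functions vanishing at $b_f$ split \eqref{eq:ext} over $Y_f$. The sets $Y_f$ cover $Y$, because $Y$ is ample on $\bar X$.
\end{proof}

Choose an ample divisor $A_0$ such that $T_Y$ is a subbundle of a direct sum of copies of $\Oo_Y(A_0)$. Choose an ample divisor $A$ such that $A-A_0\pm\Gamma_1$ is nef for every $\mathbb{R}$-divisor $\Gamma_1$ with $0\leq\Gamma_1\leq2\Sigma_Y$. These choices depend only on $Y$. The next lemma shows that $N$ is small wherever the retraction is undefined.

\begin{lem}\label{lem:small}
For every component $E$ of $\Gamma$, the class $(A-N)|_E$ is pseudo-effective. Consequently
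$$\Gamma\cdot N^{d-1}\leq A^d\qquad\text{and}\qquad-\Gamma^2\cdot N^{d-2}\leq A^d.$$
\end{lem}
\begin{proof}
Since $k_E>0$, we have $\rho^*\Oo_{Y,E}\not\subset\Oo_{X,E}$. By faithful flatness of completion, there is a least $j\geq1$ such that the inclusion fails modulo $u^{j+1}\Oo_{X,Y}$. For $h\in\Oo_{Y,E}$, write
$$\rho^*h\equiv h_0+\delta(h)u^j\pmod{u^{j+1}},\qquad h_0\in\Oo_{X,E},\quad\delta(h)\in K.$$
The class of $\delta(h)$ modulo $\Oo_{Y,E}$ is well defined, and $\delta\colon\Oo_{Y,E}\to K/\Oo_{Y,E}$ is a nonzero derivation. Thus $\delta u^j$ is an intrinsically defined polar part along $E$ of a rational section of $T_Y(-jN)$. Let $b\geq1$ be the order of its pole.

We bound its other poles. Near any point of $E$, choose \'etale coordinates $x_1,\dots,x_d,u$ on $X$. They identify the completion of $\Oo_X$ along $Y$ with $\Oo_Y[[u]]$. Write $\rho^*(x_i|_Y)=\sum_la_{il}u^l$ with $a_{il}\in K$. For a prime divisor $E'$ of this neighborhood in $Y$, with uniformizer $y_0$, the identification sends $\Oo'_{E'}$ into $\Oo_{Y,E'}[[u/y_0^{k_{E'}}]]$. By Lemma \ref{lem:local}(1), $a_{il}$ is therefore a local section of $\Oo_Y(l\Gamma)$. By the minimality of $j$, the vector field $\sum_ia_{ij}\,\partial/\partial x_i$ represents $\delta$. In particular $b\leq jk_E$.

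Put $\Gamma_1=\Gamma-(k_E-b/j)E$, so that $0\leq\Gamma_1\leq2\Sigma_Y$. The local representatives are sections of $T_Y(j\Gamma_1-jN)$, and their differences vanish along $E$ as sections of this bundle. They glue to a nonzero section of $T_Y(j\Gamma_1-jN)|_E$. Hence $(A_0+j\Gamma_1-jN)|_E$ has a nonzero section. The choice of $A$ gives the first assertion.

It follows that $\Gamma\cdot N^i\cdot A^{d-1-i}\leq\Gamma\cdot A^{d-1}\leq A^d$ for $0\leq i\leq d-1$. Taking $i=d-1$ gives the first inequality. The second follows by taking $i=d-2$, because $A+\Gamma$ is nef.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ruled}]
\textit{Step 1}. We show that $\bar X$ is trivial if $\Gamma=0$. By Lemma \ref{lem:local}, this covers the case where $K_Y$ is nef.

Since $d\geq2$, Kodaira vanishing splits \eqref{eq:ext}. By \eqref{eq:poly} we get an inclusion
$$R(\bar X,Y)\subset\bigoplus_mH^0(Y,\mathrm{Sym}^m\Vv)=R(Y,N)[\tau],$$
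where $\tau=1\in H^0(\Vv)$. Reduction modulo $\tau$ is restriction to $Y$, which is surjective in large degrees. So the inclusion is finite. Both rings have fraction field $\CC(X)(\tau)$, and the smaller one is normal. Hence they are equal.

\medskip
\textit{Step 2}. We show that \eqref{eq:ext} does not split if $\Gamma\neq0$.

A splitting gives a point $s\in\mathbb{A}^1(K)$ with $z_E(s)\in\Oo_{Y,E}$ for all $E$. By \eqref{eq:poly} and \eqref{eq:rigid}, every $f\in H^0(X,mY)$ satisfies $f(s)\in H^0(Y,m\Gamma)=\CC$. So the rational section $s$ of the ruling is mapped to a point $o$ of the affine variety $\bar X\setminus Y$.

Let $Z$ be the normalization of the closure, in the Chow variety of $\bar X$, of the family of curves of the ruling. All members have degree one with respect to the ample Cartier divisor $Y$. So they are irreducible rational curves, and they all pass through $o$. By bend-and-break \cite[II.5]{Kol96}, only finitely many of them pass through any other point. The universal family therefore maps to $\bar X$ by a birational morphism which is finite over $\bar X\setminus\{o\}$. By Zariski's main theorem it is an isomorphism there.

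We obtain a morphism $\bar X\setminus\{o\}\to Z$. No member of the family lies in $Y$, so each meets $Y$ in exactly one point. Thus $Y\to Z$ is finite and birational, hence an isomorphism. It follows that $\rho$ is defined along $Y$, that is, $\Gamma=0$.

\medskip
\textit{Step 3}. Put $\nu=N^d$ and $\beta=A^d$. Assuming $\Gamma\neq0$ and $\nu>3\beta$, we find a rational section of the ruling with few poles.

By Lemma \ref{lem:small}, $c_1(\Vv)^2\cdot N^{d-2}\geq\nu-3\beta>0$, whereas $c_2(\Vv)=0$. By Bogomolov's inequality \cite[Theorem 7.3.1]{HL10}, $\Vv$ is not slope semistable with respect to $N$. So there is a saturated invertible subsheaf $L\subset\Vv$ with
$$2L\cdot N^{d-1}>(N-\Gamma)\cdot N^{d-1}>0.$$
It is not contained in $\Oo_Y$. Hence $L\cong\Oo_Y(N-\Gamma-\Gamma')$ for an effective divisor $\Gamma'$, and $\Gamma'\neq0$ by Step 2. The number $x=\Gamma'\cdot N^{d-1}$ satisfies
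$$1\leq x<\nu/2.$$
The sheaf $L$ consists of the affine functions vanishing at a point $s\in\mathbb{A}^1(K)$. The coefficient of $E$ in $\Gamma'$ is the order of the pole of $z_E(s)$ along $E$.

\medskip
\textit{Step 4}. We bound $\nu$.

Choose $m$ such that $|mY|$ is free. By \eqref{eq:poly}, the functions $f(s)$ with $f\in H^0(X,mY)$ form a linear subsystem of $|m(\Gamma+\Gamma')|$. Taking $f=1$ shows that $m(\Gamma+\Gamma')$ is a member.

Let $E$ be a component of $\Gamma'$. Since $z_E(s)$ has a pole, only the leading term of \eqref{eq:poly} contributes to the restriction of the section $f(s)$ to $E$. So $E$ is not a fixed component, and the subsystem defines on $E$ the same map as $|mY|$.

Removing the fixed part and dividing by $m$, we get a $\QQ$-divisor $B$ with $\Gamma'\leq B\leq\Gamma+\Gamma'$, such that $mB$ moves without fixed components. Hence $B\cdot E\cdot N^{d-2}\geq0$ for every prime divisor $E$. For a component $E$ of $\Gamma'$, the moving part of the restricted system on the normalization of $E$ is the pullback of $mN$. So $B\cdot E\cdot N^{d-2}\geq E\cdot N^{d-1}$. Therefore
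$$B^2\cdot N^{d-2}\geq B\cdot\Gamma'\cdot N^{d-2}\geq x.$$
The Hodge index theorem and Lemma \ref{lem:small} now give
$$x\nu\leq(B^2\cdot N^{d-2})\,N^d\leq(B\cdot N^{d-1})^2\leq(x+\beta)^2.$$
Thus $\nu\leq x+2\beta+\beta^2/x<\nu/2+2\beta+\beta^2$. We may take $C'(Y)=2\beta(\beta+2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $C(Y)=\max\{c_d\Ivol(K_Y),C'(Y)\}$. If $N^d>C(Y)$, then $(X,Y)$ is ruled by Theorem \ref{thm:A}. So $\bar X$ is trivial by Theorem \ref{thm:ruled}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
The variety $X$ is smooth along $Y$, so its normalization is an extension of $(Y,\Oo_Y(1))$. By Theorem \ref{thm:B} it equals $\Proj R(Y,\Oo_Y(1))[\tau]$. Take homogeneous coordinates $x_0,\dots,x_r,\tau$ on $\PP^{r+1}$. After subtracting multiples of $\tau$, each $x_i$ pulls back to an element of $H^0(Y,\Oo_Y(1))$. Hence $X$ is a cone.
\end{proof}

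\begin{rem}\label{rem:examples}
Let $Z$ be a smooth projective non-uniruled variety of dimension $z>0$, and let $B$ be a large multiple of an ample divisor on $Z$.
\begin{enumerate}
\item Take $X=Z\times\PP^e$ with $e\geq1$, and a general $Y\in|B\boxtimes\Oo(e+1)|$. Then $\kappa(Y)=z$, the pair is not ruled, and both $N^d$ and $\Ivol(K_Y)$ grow like $B^z$. So the linear bound is optimal in every positive Kodaira dimension.
\item Take $X=Z\times\PP^1$ and a general $Y\in|B\boxtimes\Oo(1)|$. Then $Y$ is birational to $Z$, and $N^d$ is unbounded. So $C(Y)$ cannot be chosen to be a birational invariant.
\item For every $a\geq2$, the variety $\PP^1\times\PP^{d-1}$ embedded by $\Oo(a,1)$ is a hyperplane section of a smooth rational normal scroll. So Theorem \ref{thm:B} does not hold for all uniruled varieties.
\end{enumerate}
\end{rem}

\section{Deformations of cones}

A smoothing of an affine cone need not come from a smoothing of the projective cone \cite{CS18}. We show that it nevertheless produces a nontrivial extension, possibly singular.

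\begin{thm}\label{thm:smoothing}
Let $Y$ be a smooth projective non-uniruled variety of dimension $d\geq1$, and $N$ an ample line bundle. If every extension of $(Y,N)$ is trivial, then the vertex of $\Spec R(Y,N)$ is not smoothable.
\end{thm}
\begin{proof}
Write $R=R(Y,N)=Q/I$. Here $Q=\CC[x_1,\dots,x_r]$ is positively graded, and $I$ is generated by homogeneous polynomials $f_1,\dots,f_k$ of degrees $d_1,\dots,d_k$. Let $\mathcal{A}=\CC[[x,t]]/J$ be a flat deformation over $\CC[[t]]$ of the completion of $R$. Then $J=(F_1,\dots,F_k)$ with $F_i\equiv f_i$ modulo $t$. It suffices to show that $\mathcal{A}[1/t]$ is not regular.

\medskip
\textit{Step 1}. We put the equations in a normal form.

Grade $Q^k$ so that its part of degree $l$ is $\bigoplus_iQ_{d_i+l}$. Put $f=(f_1,\dots,f_k)$ and
$$U=IQ^k+\sum_iQ\,\partial f/\partial x_i\subset Q^k.$$
Choose a graded vector space complement $W$ of $U_{<0}$ in $(Q^k)_{<0}$. Write $F=f+\sum_{b\geq1}t^bg_b$. Consider substitutions $x_i\mapsto x_i+t^bp_i(x)$, and multiplication of $F$ by matrices congruent to the identity modulo $t^b$. These change $g_b$ by any prescribed element of $U$, and leave the earlier coefficients unchanged. Proceeding by induction on $b$, we may assume that the part of negative degree of every $g_b$ lies in $W$.

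\medskip
\textit{Step 2}. Give $t$ a weight $\lambda\geq0$ such that all terms of $F_i$ have weight at least $d_i$. Let $G_i$ be the part of weight $d_i$. We claim that the $G_i$ generate the ideal of initial forms of $J$, and that $t$ is not a zero divisor modulo this ideal.

Let $H\in J$ have weight at least $e$. Modulo $t$ we can write $H=\sum s_i(x)f_i$, with $s_i$ of weight at least $e-d_i$. Then $H-\sum s_iF_i=tH_1$. By flatness $H_1\in J$, and $H_1$ has weight at least $e-\lambda$. Iterating, we write $H$ as a combination of the $F_i$ with coefficients of weight at least $e-d_i$. This proves the first claim.

For the second, let $th=\sum s_iG_i$ be a homogeneous relation of weight $e$, and put $\bar s_i=s_i|_{t=0}$. Then $\sum\bar s_if_i=0$, so $\sum\bar s_iF_i=tH_1$ with $H_1\in J$. Taking parts of weight $e$ gives $\sum\bar s_iG_i\in t(G_1,\dots,G_k)$. Hence $h\in(G_1,\dots,G_k)$.

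\medskip
\textit{Step 3}. We show that no $g_b$ has a nonzero part of negative degree.

Suppose otherwise. Let $\lambda>0$ be the maximum of $-l/b$ over all nonzero homogeneous parts $g_{b,l}$. It exists because $l$ is bounded below. Apply Step 2 with this weight, and write $\lambda=p/q$ in lowest terms. The $G_i$ are polynomials in $x$ and $t^q$. Substitute $t^q=\tau^p$, with $\deg\tau=1$. We get a graded ring $S=Q[\tau]/(G)$, flat over $\CC[\tau]$, with $S/\tau S=R$. Moreover
\begin{equation}\label{eq:first}
G\equiv f+\tau^jg\pmod{\tau^{j+1}}\quad\text{for some }j\geq1\text{ and }0\neq g\in W.
\end{equation}

The ring $S$ is a normal domain, because $R$ is. At every point of $Y$ there are non-vanishing elements of $S$ of two consecutive degrees. So $Y=\{\tau=0\}$ is an ample Cartier divisor on $X=\Proj S$ with normal bundle $N$, and $S=R(X,Y)$. By hypothesis this extension is trivial. Thus $S\to R$ has a graded ring section $\psi$.

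The ring $R$ has no nonzero derivation of negative degree. Indeed, such a derivation is locally nilpotent, so it defines an action of the additive group. A general orbit misses the vertex. It cannot lie in a fiber $\CC^*$ of the punctured cone over $Y$, so $Y$ would be uniruled.

By \eqref{eq:first}, $S/(\tau^j)=R[\tau]/(\tau^j)$. If $\psi$ differed modulo $\tau^j$ from the obvious section, the first nonzero coefficient of the difference would be a derivation of negative degree. So $\psi(x_i)\equiv x_i+\tau^jp_i$ modulo $\tau^{j+1}$, for some $p_i\in Q$. The equations $f(\psi(x))=0$ and \eqref{eq:first} then give $g\equiv\sum_ip_i\,\partial f/\partial x_i$ modulo $I$. Hence $g\in U\cap W=0$, a contradiction.

\medskip
\textit{Step 4}. We find a singular point of $\mathcal{A}[1/t]$.

By Step 3, $J\subset(x)$. So $\mathfrak{p}=(x)\mathcal{A}$ is a prime ideal not containing $t$. Apply Step 2 with $\lambda=0$. The associated graded ring $S_0$ of $\mathcal{A}$ is flat over $\CC[[t]]$, and $S_0/tS_0=R$. Hence $S_0$ is a domain, and $\Proj S_0$ is a smooth projective family over $\CC[[t]]$ with special fiber $Y$.

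The weight filtration therefore defines a valuation centered at $\mathfrak{p}$. Its residue field is the function field of the generic fiber of this family. This field has transcendence degree $d=\dim\mathcal{A}_{\mathfrak{p}}-1$ over $\CC((t))$, so the valuation is divisorial. If $\mathcal{A}_{\mathfrak{p}}$ were regular, the generic fiber would be ruled by Abhyankar's theorem \cite[Proposition 3]{Abh56}. Uniruledness specializes \cite[IV.1]{Kol96}, so $Y$ would be uniruled. Hence $\mathcal{A}_{\mathfrak{p}}$ is not regular.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:cone} and \ref{cor:bdd}]
Corollary \ref{cor:cone} follows from Theorems \ref{thm:B} and \ref{thm:smoothing}.

In Corollary \ref{cor:bdd}, $Y$ is not uniruled because $K_Y$ is nef. By Theorem \ref{thm:smoothing}, $(Y,N)$ has a nontrivial extension in either case. By Theorem \ref{thm:ruled}, the resolved pair $(X,Y)$ is not ruled. Theorem \ref{thm:A} gives $(K_Y+N)^d\leq c_dv$. This bounds $N^d$ and $K_Y\cdot N^{d-1}$. Polarized smooth varieties of dimension $d$ with these two numbers bounded form a bounded family \cite{KMa83}.
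\end{proof}

\end{document}
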